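\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}

\begin{document}

\title{K3 and Enriques surfaces without finite orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28, 14J50 (37P55)}
\keywords{Wehler surface, Enriques surface, genus one fibration, finite orbit}

\begin{abstract}
We give explicit Wehler K3 surfaces and Enriques surfaces over \(\QQ\) on which every orbit of the automorphism group is Zariski dense, solving a problem left open by Cantat and Dujardin. We also show that the unnodal Enriques surfaces with a finite orbit lie in a subvariety of codimension at least \(7\) of the moduli space.
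\end{abstract}

\maketitle

\section{Introduction}

Unless another ground field is named, surfaces are defined over \(\CC\), and orbits are orbits of complex points.

A \emph{Wehler surface} is a smooth surface \(W\subseteq \PP^1\times\PP^1\times\PP^1\) of degree \((2,2,2)\). It is a K3 surface. Forgetting one of the coordinates \(x,y,z\) gives a map of degree \(2\) to \(\PP^1\times\PP^1\), and we denote the three covering involutions by \(\sigma_x,\sigma_y,\sigma_z\).

An automorphism of a K3 surface with positive entropy has infinitely many periodic points. For the whole automorphism group, Cantat and Dujardin found the opposite behavior.

\begin{theorem}[{\cite[Theorem~A]{CD}}] \label{thm: CD}
On a very general Wehler surface \(W\), every orbit of \(\Aut(W)\) is Zariski dense.
\end{theorem}

As they point out in \cite[\S 1.2]{CD}, their proof yields no explicit surface without finite orbits. It discards countably many hypersurfaces in the parameter space, so it does not provide one over \(\overline{\QQ}\) either. Our first result solves this problem. Put
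\begin{align*}
A_0&=(y+z)(y+z-8),\\
B_0&=2(yz+1)(yz+4)-y-z,\\
C_0&=(yz-2y-2z+1)(2yz-y-z+8).
\end{align*}

\begin{theorem} \label{thm: wehler}
Let \(p>500\) be a prime, and let \(F\in\ZZ[x,y,z]\) be a polynomial of degree \(2\) in each variable such that
\[
F\equiv A_0\,x^2+p\,(B_0+p)\,x+C_0 \pmod{p^3}.
\]
Then \(F=0\) defines a Wehler surface on which every orbit of \(\langle\sigma_x,\sigma_y,\sigma_z\rangle\) is Zariski dense.
\end{theorem}

An Enriques surface is \emph{unnodal} if it contains no smooth rational curve. Unnodal surfaces form a dense open subset of the \(10\)-dimensional moduli space of Enriques surfaces, and each of them has at most finitely many finite orbits \cite[\S 1.3]{CD}. We show that there are usually none, and we give examples here too.

\begin{theorem} \label{thm: general}
There is a Zariski closed subset of dimension at most \(3\) in the moduli space of Enriques surfaces such that, for each unnodal surface \(X\) outside this subset, every orbit of \(\Aut(X)\) is Zariski dense.
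\end{theorem}

\begin{theorem} \label{thm: enriques}
Let \(Y\) be the K3 double cover of \(\PP^1\times\PP^1\) given by
\[
w^2=u^4v^4+u^4+v^4+3uv-1,
\]
and let \(X\) be its Enriques quotient by \((u,v,w)\mapsto(-u,-v,-w)\). Then all orbits of \(\Aut(X)\) on \(X\) and of \(\Aut(Y)\) on \(Y\) are Zariski dense.
\end{theorem}

\begin{remark}
The finiteness theorems of Cantat--Dujardin \cite{CD} and of Corvaja--Tsimerman--Zannier \cite{CTZ} confine the finite orbits to a proper closed subset, but they do not decide whether a finite orbit exists on a given surface. To our knowledge, the surfaces above are the first explicit K3 and Enriques surfaces for which this has been excluded.

A finite orbit forces certain line bundles to have finite order on a fiber of a genus one fibration. We choose a prime \(p\) modulo which the fibration acquires reducible fibers, in such a way that these line bundles are trivial modulo \(p\) away from those fibers. A \(p\)-adic logarithm then excludes all finite orders greater than \(1\) at once. A related use of reduction at one prime is due to Stoll \cite{Stoll}, who determined simultaneous torsion parameters in the Legendre family by a \(2\)-adic argument.
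\end{remark}

\begin{remark}
Baragar and van Luijk \cite{BvL} give congruence conditions which force a Wehler surface over \(\QQ\) to have geometric Picard number \(3\). By the Chinese remainder theorem, they can be combined with the congruence of Theorem~\ref{thm: wehler}.
\end{remark}

Our examples have a consequence for real dynamics. Suppose that a group of real automorphisms of a K3 surface contains loxodromic and parabolic elements and preserves no curve, and let \(\nu\) be a probability measure whose support is a finite generating set. By \cite[\S 1.5]{CD}, every \(\nu\)-stationary probability measure on the real locus is a convex combination of area measures and of uniform measures on finite orbits. The surfaces of Theorem~\ref{thm: wehler} contain no fiber of the three projections to \(\PP^1\times\PP^1\) (Lemma~\ref{lem: smooth}), so their involutions generate a group with elements of both kinds \cite[\S 2.1]{CD}.

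\begin{corollary}
Let \(W\) be as in Theorem~\ref{thm: wehler}, and let \(\nu\) be a probability measure whose support is a finite generating set of \(\langle\sigma_x,\sigma_y,\sigma_z\rangle\). Every \(\nu\)-stationary probability measure on \(W(\RR)\) is a convex combination of the normalized canonical area measures of the components of \(W(\RR)\).
\end{corollary}

We prove Theorems~\ref{thm: wehler}, \ref{thm: enriques} and \ref{thm: general} in Sections~\ref{sec: wehler}, \ref{sec: enriques} and \ref{sec: general}, respectively. We do not know whether any unnodal Enriques surface has a finite orbit.

\section{Preliminaries}

In \S\ref{sec: torsion}, we give the \(p\)-adic criterion for a line bundle to have infinite order. In \S\ref{sec: double}, we record two facts about double covers of \(\PP^1\).

\subsection{Torsion line bundles} \label{sec: torsion}
Given an odd prime \(p\), we write \(K=\overline{\QQ}_p\) and \(k=\overline{\mathbb F}_p\), and a bar denotes reduction from \(K\) to \(k\). The fields \(K\) and \(\CC\) are isomorphic, so Theorems~\ref{thm: wehler} and \ref{thm: enriques} can be proved over \(K\).

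The next lemma is a form of the classical bound for torsion in formal groups. Its hypothesis is triviality modulo \(p\), rather than modulo the maximal ideal, and the ramification of \(R\) is arbitrary.

\begin{lemma} \label{lem: log}
Let \(p\) be odd, let \(R\) be the ring of integers of a finite extension of \(\QQ_p\), and let \(\mathcal E\) be a flat projective \(R\)-scheme whose special fiber satisfies \(h^0(\OO)=1\). If a line bundle \(\mathcal N\) on \(\mathcal E\) is trivial on \(\mathcal E\otimes R/pR\), then its restriction to \(\mathcal E_K\) is trivial or has infinite order.
\end{lemma}

\begin{proof}
Every global function on the special fiber lifts to \(\mathcal E\). Hence \(H^1(\mathcal E,\OO)\) is torsion-free, and \(H^0(\mathcal E\otimes R/pR,\OO)=R/pR\). On the \(p\)-adic completion of \(\mathcal E\), we have the exact sequence
\[
1\to 1+p\OO\to\OO^\times\to(\OO/p\OO)^\times\to 1 .
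\]
Since \(p\) is odd, the logarithm identifies \(1+p\OO\) with \(p\OO\cong\OO\). Units of \(R/pR\) lift to \(R\). By formal GAGA, the kernel of \(\Pic(\mathcal E)\to\Pic(\mathcal E\otimes R/pR)\) is therefore isomorphic to the torsion-free group \(H^1(\mathcal E,\OO)\).

Suppose that \(\mathcal N^n\) is trivial on \(\mathcal E_K\) for some \(n\geq1\). Then \(\mathcal N^n\) has a section on \(\mathcal E\) whose restriction to the special fiber is non-zero. This restriction is a non-zero constant, so the section vanishes nowhere. Thus \(\mathcal N^n\) is trivial on \(\mathcal E\), and so is \(\mathcal N\).
\end{proof}

\subsection{Double covers of the line} \label{sec: double}
Here the ground field is \(\CC\) or \(K\).

\begin{lemma} \label{lem: periodic}
Let \(E\) be a possibly singular curve with two finite flat maps \(\pi_1,\pi_2\colon E\to\PP^1\) of degree \(2\), and let \(\sigma_1,\sigma_2\) be their covering involutions. If a smooth point of \(E\) is periodic under \(\sigma_2\sigma_1\), then \(N=\pi_1^*\OO(-1)\otimes\pi_2^*\OO(1)\) has finite order.
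\end{lemma}

\begin{proof}
For every smooth point \(P\), the divisor \(P+\sigma_iP\) is a fiber of \(\pi_i\). Hence \(N\cong\OO_E(\sigma_2\sigma_1P-P)\). Now take the tensor product of these isomorphisms along a periodic orbit.
\end{proof}

The following statement was conjectured by Bogomolov, Fu and Tschinkel \cite{BFT} and is a known consequence of the uniform Mordell--Lang theorem. We need it only in Section~\ref{sec: general}.

\begin{lemma} \label{lem: BFT}
There is an absolute constant \(c_0\geq1\) with the following property. If \(E,E'\) are elliptic curves and \(\pi\colon E\to\PP^1\), \(\pi'\colon E'\to\PP^1\) are maps of degree \(2\) with different branch loci, then \(\pi(E_{\mathrm{tors}})\cap\pi'(E'_{\mathrm{tors}})\) has at most \(c_0\) elements.
\end{lemma}

\begin{proof}
By \cite[Theorem~1.1]{GGK}, the torsion points on an irreducible subvariety \(D\) of degree \(d\) of a polarized abelian variety of dimension \(g\) are covered by at most \(c(g,d)\) translates of abelian subvarieties contained in \(D\). Take \(D=E\times_{\PP^1}E'\subseteq E\times E'\), which has degree \(4\) for the product polarization. The double cover \(D\to E\) has a simple branch point, so \(D\) is integral of geometric genus at least \(2\). The translates are therefore points.
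\end{proof}

\section{Wehler surfaces without finite orbits} \label{sec: wehler}

In this section, \(p\) and \(F\) are as in Theorem~\ref{thm: wehler}, and \(W\) is the surface \(F=0\) over \(K\). We write
\[
F=Ax^2+pBx+C,
\]
where \(A\equiv A_0\) and \(C\equiv C_0\) modulo \(p^3\), and \(B\equiv B_0+p\) modulo \(p^2\). We regard all six polynomials as forms of bidegree \((2,2)\). The reduction \(W_k\) has equation \(A_0x^2+C_0=0\), so the fibers of \(x\colon W_k\to\PP^1\) are members of the pencil spanned by \(A_0\) and \(C_0\). Note that \(A_0,B_0,C_0\) are symmetric in \(y\) and \(z\).

Let \(S=\{-2,-1,0,1,2,3,5,8\}\subseteq k\), and let \(b\mapsto b^*\) be the involution of \(S\) with orbits \(\{1,-1\}\), \(\{2,-2\}\), \(\{3,5\}\), \(\{0,8\}\). Put \(P_b=(b,b^*)\).

\begin{lemma} \label{lem: pencil}
The following statements hold over \(k\).
\begin{enumerate}
\item The curves \(A_0=0\) and \(C_0=0\) meet transversely, exactly at the eight points \(P_b\).
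\item No member of the pencil contains a line on which \(y\) or \(z\) is constant.
\item We have \(B_0(P_b)=600\) for \(b\in\{3,5\}\), and \(B_0(P_b)=0\) otherwise.
\item The form \(B_0\) does not vanish at any singular point of \(A_0=0\) or of \(C_0=0\).
\end{enumerate}
\end{lemma}

\begin{proof}
The four factors of \(A_0\) and \(C_0\) define distinct smooth curves of bidegree \((1,1)\). Both forms vanish at the eight distinct points \(P_b\), and their intersection number is \(8\). This proves (1). A line as in (2) would contain two base points, whereas no two base points have the same \(y\)-coordinate or the same \(z\)-coordinate. Claim (3) follows by substitution, and holds over \(\ZZ\).

The components of \(A_0=0\) meet only at \((\infty,\infty)\), with contact of order \(2\), and the coefficient of \(y^2z^2\) in \(B_0\) is \(2\). The components of \(C_0=0\) meet transversely at the two points with \(y+z=-2\) and \(yz=-5\), where \(B_0=10\). This proves (4).
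\end{proof}

\begin{lemma} \label{lem: smooth}
The surface \(W\) is smooth, and its three projections to \(\PP^1\times\PP^1\) are finite. The involutions \(\sigma_y\) and \(\sigma_z\) extend to the model \(F=0\) over \(\ZZ_p\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: pencil}(2), the projections forgetting \(y\) or \(z\) are finite and flat over \(\ZZ_p\), which gives the last claim. By Hensel's lemma, a common zero of \(A\) and \(C\) is congruent to some \(P_b\) modulo \(p^3\). At such a point, \(B\) is congruent to \(p\) or \(600+p\) modulo \(p^2\). So \(A,B,C\) have no common zero, and the third projection of \(W\) is finite as well.

A singular point of \(W\) reduces to a singular point of \(W_k\). By Lemma~\ref{lem: pencil}(1), the latter lies either on \(x=0\) above a singular point of \(C_0=0\), or on \(x=\infty\) above the singular point of \(A_0=0\). We use the notation of the first case. For the second, replace \(x\) by \(1/x\) and exchange the letters \(A\) and \(C\).

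Near the point in question, \(A\) and \(B\) are units. Completing the square in \(x\), we obtain a singular point of the curve \(C-p^2B^2/(4A)=0\). Over an unramified extension of \(\ZZ_p\), choose formal coordinates \(\xi,\eta\) in which \(C_0\) is a unit times \(g=\xi(\xi+\eta^n)\). Here \(n\in\{1,2\}\) is the order of contact of the two components, which is the same over \(K\) and over \(k\). The curve becomes \(g=p^2\varepsilon\) for a unit power series \(\varepsilon\). At its singular point, we get \(|g|=|p^2|\) and \(|g_\xi|,|g_\eta|\leq|p^2|\), while \(|\xi|,|\eta|<1\). This contradicts the identity \(2ng=n\xi g_\xi+\eta g_\eta\).
\end{proof}

The next proposition is the key step of this section.

\begin{proposition} \label{prop: fibers}
Let \(t\in\PP^1(K)\) with \(\bar t\notin S\). Then no smooth point of the curve \(E=W\cap\{z=t\}\) is periodic under \(\sigma_x\sigma_y\). The same holds with \(y\) and \(z\) exchanged.
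\end{proposition}

\begin{proof}
Let \(R\) be the ring of integers of \(\QQ_p(t)\). The equation \(F(x,y,t)=0\) defines a flat model \(\mathcal E\subseteq\PP^1_R\times\PP^1_R\) of \(E\), whose special fiber has bidegree \((2,2)\) and hence \(h^0(\OO)=1\). Write \(x=x_1/x_0\). On \(\mathcal E\otimes R/pR\), we have
\[
A_0(y,t)\,x_1^2=-C_0(y,t)\,x_0^2 .
\]
The sections \(x_0^2,x_1^2\) generate \(\OO(2,0)\). The sections \(A_0(y,t),C_0(y,t)\) generate \(\OO(0,2)\), because \(\bar t\notin S\). The relation therefore shows that \(\OO(-2,2)\) is trivial on \(\mathcal E\otimes R/pR\).

Suppose that \(E\) has a smooth periodic point. By Lemma~\ref{lem: periodic}, \(\OO_E(-1,1)\) has finite order, so \(\OO_E(-2,2)\) is trivial by Lemma~\ref{lem: log}. From the exact sequence
\[
0\to\OO(-4,0)\to\OO(-2,2)\to\OO_E(-2,2)\to0
\]
on \(\PP^1\times\PP^1\), we see that \(H^1(\OO(-4,0))\to H^1(\OO(-2,2))\) is not injective. By the K\"unneth formula and Serre duality, this is the map of \(3\)-dimensional spaces given by the coefficient matrix of \(F(x,y,t)\). Thus the quadratic forms \(A(y,t)\), \(B(y,t)\), \(C(y,t)\) are linearly dependent.

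It follows that \(\bar t\) is a root of the binary sextic \(\Delta(z)\) over \(k\) defined as the determinant of the quadratic forms \(A_0,B_0,C_0\) in \(y\). Let \(c\in S\). By Lemma~\ref{lem: pencil}(2), the forms \(A_0(y,c)\) and \(C_0(y,c)\) are independent, so they span the space of quadratic forms vanishing at \(c^*\). Hence \(\Delta(c)=0\) if and only if \(B_0(c^*,c)=0\). By Lemma~\ref{lem: pencil}(3), \(\Delta\) is non-zero and has six distinct roots in \(S\). This contradicts \(\bar t\notin S\).

The argument used only the reductions of \(A,B,C\) modulo \(p\), which are symmetric in \(y\) and \(z\). This gives the second claim.
\end{proof}

\begin{corollary} \label{cor: grid}
If \(P=(x,y,z)\in W(K)\) has finite orbit under \(\langle\sigma_x,\sigma_y,\sigma_z\rangle\), then \((\bar y,\bar z)\in S\times S\).
\end{corollary}

\begin{proof}
If \(P\) is a smooth point of both its \(y\)-fiber and its \(z\)-fiber, this is Proposition~\ref{prop: fibers}. Since \(W\) is smooth, \(P\) is not singular on both. By symmetry, we may assume that \(F_x=F_y=0\) at \(P\) and that \(\bar y\in S\).

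If \(\bar x\neq0,\infty\), then \(F=F_x=0\) gives \(A_0=C_0=0\) at \((\bar y,\bar z)\), and we are done. Suppose that \(\bar x=0\). Then \(C_0=\partial C_0/\partial y=0\) at \((\bar y,\bar z)\). Both components of \(C_0=0\) are graphs of automorphisms of \(\PP^1\), so \((\bar y,\bar z)\) is a singular point of this curve. The line \(\{\bar y\}\times\PP^1\) also contains the smooth point \(P_{\bar y}\) of \(C_0=0\). It thus meets the curve with total multiplicity at least \(3\), which is impossible. The case \(\bar x=\infty\) is excluded in the same way, using \(A_0\).
\end{proof}

What remains is a finite computation.

\begin{lemma} \label{lem: table}
No non-empty subset of \(W_k\cap(\PP^1\times S\times S)\) is stable under both \(\sigma_y\) and \(\sigma_z\).
\end{lemma}

\begin{proof}
Let \(\Sigma\) be such a subset. We may assume that \(x\) is constant on \(\Sigma\), so that \(\Sigma\) lies on one member \(E=\{45A_0=\tau C_0\}\) of the pencil, with \(\tau\in\PP^1(k)\). For \(b\in S\), let
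\[
\tau_b(z)=45\,A_0(b,z)/C_0(b,z),
\]
with the common factor \(z-b^*\) cancelled. This is a M\"obius transformation. The line \(y=b\) cuts out on \(E\) the divisor \(P_b+(b,\tau_b^{-1}(\tau))\), whose points are exchanged by \(\sigma_z\). By symmetry, the line \(z=b^*\) cuts out \(P_b+(\tau_{b^*}^{-1}(\tau),b^*)\), whose points are exchanged by \(\sigma_y\).

Let \(b\) be the \(y\)-coordinate of a point of \(\Sigma\). Then \(P_b\in\Sigma\), so \(\sigma_zP_b\) and \(\sigma_yP_b\) belong to \(\Sigma\). This means that \(\tau\in\tau_b(S)\cap\tau_{b^*}(S)\). Over \(\QQ\), the values of \(\tau_b\) on \(S\) are the following.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{r|c|cccccccc}
b&\tau_b(z)&-2&-1&0&1&2&3&5&8\\ \hline
1&45(7-z)/(7+z)&81&60&45&\frac{135}{4}&25&18&\frac{15}{2}&-3\\
-1&5(z-9)/(z-3)&11&\frac{25}{2}&15&20&35&\infty&-10&-1\\ \hline
2&30-5z&40&35&30&25&20&15&5&-10\\
-2&9(z-10)/(4z-5)&\frac{108}{13}&11&18&81&-24&-9&-3&-\frac23\\ \hline
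3&9(z+3)/(z+1)&-9&\infty&27&18&15&\frac{27}{2}&12&11\\
5&5(z+5)/(3z+1)&-3&-10&25&\frac{15}{2}&5&4&\frac{25}{8}&\frac{13}{5}\\ \hline
0&45z/(2z-1)&18&15&0&45&30&27&25&24\\
8&(z+8)/(2z-5)&-\frac23&-1&-\frac85&-3&-10&11&\frac{13}{5}&\frac{16}{11}
\end{array}
\]
Write \(\infty=1/0\). If \(m/n\) is an entry of row \(b\) and \(m'/n'\) is an entry of row \(b^*\), then \(0<|mn'-m'n|\leq479\), the maximum being attained by \(45\) and \(16/11\). Since \(p>500\), the two rows are disjoint modulo \(p\), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: wehler}]
By Lemma~\ref{lem: smooth}, \(W\) is a Wehler surface, and \(\sigma_y,\sigma_z\) commute with reduction. By Corollary~\ref{cor: grid} and Lemma~\ref{lem: table}, there is no finite orbit.

The closure of an infinite orbit that is not dense contains an invariant curve \(D\). The projection forgetting \(x\) is finite, so one of \(y,z\), say \(z\), maps \(D\) onto \(\PP^1\). All but finitely many \(z\)-fibers are then smooth and meet \(D\) in a finite non-empty set stable under \(\sigma_x\sigma_y\). This contradicts Proposition~\ref{prop: fibers}.
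\end{proof}

\section{Enriques surfaces without finite orbits} \label{sec: enriques}

The fibrations in this section have translation groups of rank \(8\). This allows us to replace the computation of Lemma~\ref{lem: table} by the existence of two reducible fibers modulo \(p\) (Theorem~\ref{thm: criterion}).

Let \(V\) be the \(13\)-dimensional space of forms \(Q(u,v)\) of bidegree \((4,4)\) with \(Q(-u,-v)=Q(u,v)\). Suppose that the curve \(Q=0\) in \(\PP^1\times\PP^1\) is smooth and misses the four points \(\{0,\infty\}^2\). Then \(w^2=Q(u,v)\) defines a K3 surface \(Y\) with the free involution \(\theta(u,v,w)=(-u,-v,-w)\). Let \(\pi\colon Y\to X\) be the Enriques quotient.

The maps \(f_1=u\) and \(f_2=v\) are genus one fibrations on \(Y\). The fiber \(f_1^{-1}(t)\) is reducible if and only if \(Q(t,v)\) is a square, and similarly for \(f_2\). Over \(0\) and \(\infty\), the quartic is even and has non-zero extreme coefficients. These fibers are therefore either smooth, or of type \(\mathrm I_2\) with the two components exchanged by \(\theta\).

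\begin{definition}
A form \(Q\in V\) as above is \emph{admissible} if all fibers of \(f_1\) and \(f_2\) over \(\PP^1\setminus\{0,\infty\}\) are irreducible.
\end{definition}

By Horikawa's representation \cite[\S VIII.18]{BHPV}, every unnodal Enriques surface comes from an admissible form. From now on, \(Q\) is admissible.

The curves \(F_i=\pi(f_i^{-1}(0))\) satisfy \(F_i^2=0\) and \(F_1.F_2=1\). Since \(\Num(X)\) is even and unimodular of signature \((1,9)\), the lattice \(\Lambda_i=F_i^\perp/\ZZ F_i\) is the negative definite lattice \(E_8\). For \(\lambda\in\Lambda_i\), represented by a line bundle \(L\) on \(X\), put
\[
\varphi_{i,t}(\lambda)=\pi^*L|_{f_i^{-1}(t)} .
\]
This does not depend on the choice of \(L\). It has degree \(0\) on every component of the fiber, since \(\pi^*L\) is \(\theta\)-invariant. We denote by \(g_i(t)\in\mathbb N\cup\{\infty\}\) the order of the image of the homomorphism \(\varphi_{i,t}\).

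\begin{lemma} \label{lem: count}
The following statements hold.
\begin{enumerate}
\item If \(\lambda\neq0\), then \(\varphi_{i,t}(\lambda)\) is trivial for at most \(-\lambda^2-2\) values of \(t\). In particular, it is never trivial if \(\lambda^2=-2\).
\item We have \(g_i(t)\geq9\) for all \(t\).
\item There is an absolute constant \(c_1\) such that, for every \(m>0\), at most \(c_1m^{5/4}\) values of \(t\) satisfy \(g_i(t)\leq m\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(N=\pi^*L\), so that \(N^2=2\lambda^2<0\). If \(N\) had a section on the generic fiber, it would be represented by a vertical divisor. This would give \(N^2=0\), because \(N\) has degree \(0\) on all fiber components. Hence \(f_{i*}N=0\), and \(R^1f_{i*}N\) is a torsion sheaf of length \(-\chi(N)=-\lambda^2-2\). By base change, its support contains every \(t\) for which \(\varphi_{i,t}(\lambda)\) is trivial. This proves (1).

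The lattice \(E_8\) contains \(A_8\), so it has nine vectors whose pairwise differences are roots. Their images under \(\varphi_{i,t}\) are distinct by (1), which gives (2).

If \(g_i(t)\leq m\), then the kernel of \(\varphi_{i,t}\) has index at most \(m\). By Minkowski's theorem, it contains a non-zero vector with \(|\lambda^2|=O(m^{1/4})\). There are \(O(m)\) such vectors in \(\Lambda_i\), and by (1) each accounts for \(O(m^{1/4})\) values of \(t\). This proves (3).
\end{proof}

Translation by \(\pi^*L\) on the generic fiber of \(f_i\) extends to an automorphism \(T_\lambda\) of the minimal surface \(Y\). It commutes with \(\theta\), so it descends to \(X\). Let \(\Gamma_i=\{T_\lambda:\lambda\in\Lambda_i\}\), and let \(\Gamma\subseteq\Aut(Y)\) be the group generated by \(\Gamma_1\) and \(\Gamma_2\). If all orbits of \(\Gamma\) are Zariski dense, then so are all orbits of \(\Aut(Y)\) and of \(\Aut(X)\).

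\begin{lemma} \label{lem: orbit}
If \(P\) is a smooth point of \(E=f_i^{-1}(t)\), then \(\OO_E(T_\lambda P-P)\cong\varphi_{i,t}(\lambda)\) for all \(\lambda\in\Lambda_i\). In particular, \(|\Gamma_iP|\geq g_i(t)\).
\end{lemma}

\begin{proof}
Over the completed local ring of \(\PP^1\) at \(t\), choose a section \(s\) through \(P\). Then \(T_\lambda s-s\) is linearly equivalent to \(\pi^*L+D\), with \(D\) supported on \(E\). It suffices to show that \(D\) is a multiple of \(E\). This is clear if \(E\) is irreducible. If \(E\) is of type \(\mathrm I_2\), then the degree of \(D\) on a component is even. It also equals the degree of \(T_\lambda s-s\), which lies in \(\{0,\pm1\}\). So this degree is \(0\), and \(D\) is a multiple of \(E\).
\end{proof}

For an orbit \(O\) of \(\Gamma\), let \(O^\circ\) be the set of points of \(O\) off the ramification curve \(w=0\), and put \(U_i=f_i(O^\circ)\).

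\begin{proposition} \label{prop: finite}
Every orbit \(O\) of \(\Gamma\) is finite or Zariski dense. If \(O\) is finite, then for \(i=1,2\) the set \(U_i\) has at least three elements, and \(g_i(t)<\infty\) for all \(t\in U_i\).
\end{proposition}

\begin{proof}
If \(O\) is neither finite nor dense, then there is a \(\Gamma\)-invariant curve \(D\). Since \((f_1,f_2)\) is finite, some \(f_i\) maps \(D\) onto \(\PP^1\). By Lemma~\ref{lem: orbit}, we get \(g_i(t)\leq D.f_i^{-1}(t)\) for all but finitely many \(t\). This contradicts Lemma~\ref{lem: count}(3).

Let \(O\) be finite. A point of \(O^\circ\) is smooth on both fibers through it, so \(g_i\) is finite on \(U_i\) by Lemma~\ref{lem: orbit}. Take any \(P\in O\). Since the branch curve is smooth, \(P\) is smooth on at least one of its fibers, say on that of \(f_1\). Then \(\Gamma_1P\) has at least nine points, at most four of which lie on the ramification curve. The map \(f_2\) has degree \(2\) on this fiber, so \(|U_2|\geq3\). Repeating the argument for a point of \(O^\circ\) and the group \(\Gamma_2\), we get \(|U_1|\geq3\).
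\end{proof}

\begin{theorem} \label{thm: criterion}
Let \(Q\) be an admissible form with integer coefficients, and let \(p\) be an odd prime such that the curve \(\bar Q=0\) over \(k\) is smooth and misses \(\{0,\infty\}^2\). Suppose that there are \(t_1,t_2\in k^\times\), with \(t_1\neq\pm t_2\), such that \(\bar Q(t_1,v)\) and \(\bar Q(t_2,v)\) are squares in \(k[v]\). Then every orbit of \(\Gamma\) is Zariski dense.
\end{theorem}

\begin{proof}
We work over \(K\). By Proposition~\ref{prop: finite}, it suffices to show that \(g_1(t)=\infty\) for all \(t\in\PP^1(K)\).

Let \(R_0\) be the ring of integers of a finite unramified extension of \(\QQ_p\) over whose residue field \(t_1\), \(t_2\) and the two square roots are defined. The equation \(w^2=Q\) gives smooth projective models \(\pi\colon\mathcal Y\to\mathcal X\) over \(R_0\). Their special fibers are obtained by reducing modulo \(p\).

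On the special fiber of \(\mathcal Y\), the curve \(f_1^{-1}(t_j)\) has two smooth rational components. Choose one of them. Since \(\theta\) moves it to the fiber over \(-t_j\), it maps isomorphically onto a \((-2)\)-curve \(D_j\) on the special fiber of \(\mathcal X\), with \(D_j.F_1=0\). An Enriques surface in odd characteristic has \(H^2(\OO)=0\). Hence \(\OO(D_j)\) lifts to a line bundle \(\mathcal L_j\) on \(\mathcal X\), whose class \(\lambda_j\in\Lambda_1\) satisfies \(\lambda_j^2=-2\). By construction, \(\pi^*\mathcal L_j\) is trivial on the open subset of \(\mathcal Y\otimes R_0/pR_0\) lying over \(\PP^1\setminus\{\pm t_j\}\).

Given \(t\in\PP^1(K)\), choose \(j\) with \(\bar t\neq\pm t_j\). Let \(R\supseteq R_0\) be the ring of integers of a finite extension over which \(t\) is defined, and let \(\mathcal E\) be the pullback of \(f_1\colon\mathcal Y\to\PP^1\) along \(t\in\PP^1(R)\). It is a flat double cover of \(\PP^1_R\) with structure algebra \(\OO\oplus\OO(-2)\), so its special fiber has \(h^0(\OO)=1\). The scheme \(\mathcal E\otimes R/pR\) maps into the open subset above. By Lemma~\ref{lem: log}, \(\varphi_{1,t}(\lambda_j)\) is trivial or has infinite order. The first case is excluded by Lemma~\ref{lem: count}(1).
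\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: enriques}]
Take \(p=3\). The curve \(\bar Q=0\) is the preimage of the smooth \((1,1)\)-curve \(ab+a+b-1=0\) under \((u,v)\mapsto(a,b)=(u^4,v^4)\). That curve misses \(\{0,\infty\}^2\) and is transverse to the four branch lines. Hence \(\bar Q=0\) is smooth and misses \(\{0,\infty\}^2\), and the same follows for \(Q=0\).

For \(t\neq0,\infty\), the polynomial
\[
Q(t,v)=(t^4+1)v^4+3tv+t^4-1
\]
is not of the form \((\alpha v^2+\beta v+\gamma)^2\). Indeed, the linear term would give \(\beta\neq0\), the cubic term \(\alpha=0\), and the quadratic term \(\beta=0\). As \(Q\) is symmetric in \(u\) and \(v\), it is admissible. Finally, \(\bar Q(t,v)=2v^4\) for \(t=1\) and for \(t=\sqrt{-1}\), so Theorem~\ref{thm: criterion} applies.
\end{proof}

\begin{remark}
The same proof works if the coefficient \(3\) is replaced by any non-zero integer with an odd prime factor.
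\end{remark}

\section{General Enriques surfaces} \label{sec: general}

We return to the complex numbers. By Proposition~\ref{prop: finite}, a finite orbit imposes one of countably many algebraic conditions on \(Q\). We first show that finitely many of them suffice. The comparison of orders along two fibrations is in the spirit of the work of Bourgain, Gamburd and Sarnak on the Markoff surface \cite{BGS}.

\begin{proposition} \label{prop: bound}
There is an absolute constant \(M_0\in\mathbb N\) such that, for every admissible \(Q\) and every finite orbit of \(\Gamma\), we have \(g_i(t)\leq M_0\) for \(i=1,2\) and all \(t\in U_i\).
\end{proposition}

\begin{proof}
For \(t\in U_i\), choose a point \(P\in O^\circ\) over \(t\) and put
\[
S_{i,t}=f_{3-i}(\Gamma_iP\cap O^\circ)\subseteq U_{3-i}.
\]
By Lemma~\ref{lem: orbit} and Lemma~\ref{lem: count}(2), we have \(|S_{i,t}|\geq(g_i(t)-4)/2\geq g_i(t)/4\).

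Let \(M\) be the largest of the numbers \(g_i(t)\) with \(t\in U_i\). We may assume that it is attained for \(i=1\), so that \(|U_2|\geq M/4\). On the other hand, Lemma~\ref{lem: count}(3) gives
\begin{equation} \label{eq: upper}
|U_1|\leq c_1M^{5/4}.
\end{equation}
Put \(m=(M/(8c_1))^{4/5}\). By the same lemma, at least \(M/8\) elements \(t\in U_2\) satisfy \(g_2(t)>m\). At most \(24\) of the corresponding fibers of \(f_2\) are singular. For the others, \(f_1\) restricts to a double cover of \(\PP^1\) branched at the roots of \(Q(u,t)\). A given branch locus occurs for at most four values of \(t\), since the curve \(Q=0\) contains no line. We thus obtain at least \(M/32-6\) smooth fibers with \(g_2(t)>m\) and pairwise different branch loci.

On each of these fibers, take the chosen point \(P\) as the origin. Then \(\Gamma_2P\) is a finite subgroup. By Lemma~\ref{lem: BFT}, any two of the corresponding sets \(S_{2,t}\) have at most \(c_0\) common elements. If \(M\) exceeds a suitable absolute constant, we can select \(n=\lfloor m/(4c_0)\rfloor\) of these sets, and we get
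\[
|U_1|\geq \frac{nm}{4}-\frac{c_0n^2}{2}\geq\frac{nm}{8}.
\]
The right-hand side grows like \(M^{8/5}\). Comparison with \eqref{eq: upper} bounds \(M\).
\end{proof}

\begin{proposition} \label{prop: trdeg}
If \(Q\) is admissible and \(g_1(t)<\infty\) for some \(t\neq0,\infty\), then \(X\) is defined over an algebraically closed field of transcendence degree at most \(3\) over \(\QQ\).
\end{proposition}

\begin{proof}
The function \(u^2\) defines an elliptic fibration on \(X\) with irreducible fibers, whose multiple fibers are two double fibers over \(0\) and \(\infty\). We use the following facts from \cite[Chapter~4]{CDL}. The Jacobian \(J\) of this fibration is a rational elliptic surface with the same fiber types. Away from \(0\) and \(\infty\), the smooth locus of \(J\to\PP^1\) is \(\Pic^0_{X/\PP^1}\). Finally, the Tate--Shafarevich group of \(J\) is trivial, and torsors with two prescribed double fibers correspond to pairs of local invariants of order \(2\) at these fibers.

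By Tsen's theorem, every section of \(J\) comes from a line bundle on \(X\) of degree \(0\) on the fibers. Since \(\pi\) maps \(f_1^{-1}(t)\) isomorphically onto the fiber over \(t^2\), every section of \(J\) meets the fiber \(J_{t^2}\) in a torsion point.

As its fibers are irreducible, \(J\) is the blow-up of \(\PP^2\) in the nine distinct base points \(q_1,\ldots,q_9\) of a pencil of cubics. On the cubic \(J_{t^2}\), with origin \(q_9\), all the \(q_j\) are torsion points, and \(\OO(3)\cong\OO(q_1+\cdots+q_9)\). The pointed curve \((J_{t^2},q_9)\) is defined over an algebraically closed field of transcendence degree at most \(1\). The points \(q_j\) and the line bundle \(\OO(1)\) are defined over the same field, and hence so is \(J\). Adjoin the positions of the two double fibers and take the algebraic closure. The local invariants are defined over the resulting field, and therefore so is \(X\).
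\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: general}]
Let \(Z\subseteq V\) be the set of admissible forms for which the image of \(\varphi_{1,t}\) is annihilated by \(M_0!\) for some \(t\neq0,\infty\). By Propositions~\ref{prop: finite} and \ref{prop: bound}, all orbits of \(\Gamma\) are Zariski dense for every admissible \(Q\notin Z\).

The set \(Z\) is constructible. Indeed, \'etale locally on the space of admissible forms, a basis of \(\Lambda_1\) is represented by line bundles on the family of surfaces, and triviality of a line bundle on a fiber is a constructible condition.

Let \(Q\in Z\), and let \(k_0\) be the field given by Proposition~\ref{prop: trdeg}. The Picard group of \(X\) does not change under extension of algebraically closed fields. So \(Y\) and both fibrations are defined over \(k_0\), and the coefficients of \(Q\) lie in \(k_0\) after rescaling \(u\), \(v\) and \(w\). Thus the coordinates of every point of \(Z\) generate a field of transcendence degree at most \(6\), which gives \(\dim Z\leq6\).

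The \(3\)-dimensional torus of rescalings preserves \(Z\) and the isomorphism class of \(X\). It acts with finite stabilizers, because the coefficients of \(1\), \(u^4\) and \(v^4\) are non-zero. Hence the closure of the image of \(Z\) in the moduli space has dimension at most \(3\). Since every unnodal Enriques surface comes from an admissible form, this closure has the required property.
\end{proof}

\end{document}
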